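\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\St}{\mathcal S}

\begin{document}
\title[A short proof for intersecting hypertrees]{A short proof of the intersection theorem for loose spanning hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loose hypertrees are the connected hypergraphs without Berge cycles.
Person and Schweser showed that, for $b\ge3$ and $n$ large in terms of $b$,
a largest $t$-intersecting family of loose spanning $b$-uniform hypertrees
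on $[n]$ is formed by the hypertrees through a balanced forest with $t$
edges. We give a short, self-contained proof, which also removes the
assumption that $n$ is large. The intersection argument consists of
choosing one $t$-cover and applying a union bound. We also reprove their
Hilton--Milner-type bound without spread approximation, in the larger range
$n\ge3b(t+2)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $t\ge1$. We call a family $\F$ of sets \emph{$t$-intersecting} when
$|A\cap B|\ge t$ for all $A,B\in\F$, including $A=B$. The simplest examples
are the \emph{trivial} ones, whose members all contain the same $t$
elements. By theorems of Erd\H{o}s, Ko and Rado~\cite{EKR},
Frankl~\cite{FranklEKR} and Wilson~\cite{Wilson}, no $t$-intersecting family
of $k$-subsets of $[n]=\{1,\ldots,n\}$ is larger than the largest trivial one
once $n\ge(t+1)(k-t+1)$. Smaller $n$ are covered by the work of Ahlswede and
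Khachatrian~\cite{AKComplete}. The study of \emph{nontrivial} families began
with Hilton and Milner~\cite{HM} and was extended to all $t$
in~\cite{FranklNontrivial,AKNontrivial}.

Spanning trees, regarded as sets of edges, lead to the same questions.
For $K_n$ with $n$ large, the maximum $t$-intersecting families were found,
for successively wider ranges of $t$, by Frankl et al.~\cite{FranklTrees},
Saengrungkongka~\cite{Saengrungkongka}, and Iarovikova and
Kupavskii~\cite{IK}. Bruns et al.~\cite{Bruns} studied $K_{n,n}$.
Person and Schweser~\cite{PS} recently treated spanning trees of complete
uniform hypergraphs. This note gives simpler proofs of their two theorems.

\subsection{Hypertrees and the main results}
The \emph{incidence graph} of a hypergraph joins each edge to the vertices
it contains. If this graph is acyclic, the hypergraph is a
\emph{(loose) forest}, and if it is also connected, a
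\emph{(loose) hypertree}. Throughout, all edges have $b\ge3$ vertices and
\[
 n=1+(b-1)s
\]
for a positive integer $s$. A forest on $[n]$ is treated as a set of edges,
and its isolated vertices count as components. It is \emph{balanced} if the
sizes of any two components differ by at most $b-1$, and it is a
\emph{matching} if its edges are pairwise disjoint.

Let $\T=\T_n^{(b)}$ be the family of hypertrees with vertex set $[n]$.
Each of them has $s$ edges. For a family $\G$ and a set $X$, put
$\G[X]=\{A\in\G:X\subseteq A\}$. We call $\T[X]$ the \emph{star at $X$};
it is empty unless $X$ is a forest. For $0\le j\le s$, let
\[
 r_j=r_j(n)=\max\{|\T[X]|:|X|=j\}.
\]

\begin{theorem}\label{thm:ekr}
Let $b\ge3$, $n=1+(b-1)s$ and $1\le t\le s$. If $\F\subseteq\T_n^{(b)}$ is
$t$-intersecting, then $|\F|\le r_t$, with equality exactly when $\F$ is the
star at a balanced forest with $t$ edges. For $bt\le n$ these forests are
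the matchings with $t$ edges, and
\[
 r_t=\frac{(n-t(b-1)-1)!}{(s-t)!\,((b-1)!)^{s-t}}\,b^t n^{s-t-1}.
\]
\end{theorem}

This is \cite[Theorem~1.1]{PS} without its hypothesis $n\ge N_b$, where
$N_b>b^2$ is an explicit constant and, for instance, $N_3=17496$.

\begin{theorem}\label{thm:hm}
Let $b\ge3$, $n=1+(b-1)s$, $t\ge1$ and $n\ge3b(t+2)$. If
$\F\subseteq\T_n^{(b)}$ is $t$-intersecting and nontrivial, then
\[
 |\F|\le(s-t+2)\,r_{t+1}\le(s+1)\,r_{t+1}.
\]
When $b,t$ are fixed and $n\to\infty$, we have
$(s+1)r_{t+1}=O_{b,t}(n^{2-b})\,r_t$, and some nontrivial $t$-intersecting
family has $(1-o(1))\,s\,r_{t+1}$ members.
\end{theorem}

This contains \cite[Theorem~1.2]{PS}, which gives the bound $(s+1)r_{t+1}$
for $n\ge C_b(t+1)$ with a constant $C_b>2^{21}b^{2b}$.

\subsection{Proof strategy}
Person and Schweser compute the star sizes from Bacher's enumeration of
hypertrees by degree sequence~\cite{Bacher} and estimate the ratios
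$r_{j-1}/r_j$. They then apply a theorem of Kupavskii
\cite[Theorem~14]{Kupavskii}, whose proof is an iterated peeling procedure
originating in~\cite{KZ}; see Wen and Lv~\cite{WenLv} for a refinement.
Their second theorem also needs the spread approximation theorem
\cite[Theorem~13]{Kupavskii}, which rests on the spread lemma of Alweiss,
Lovett, Wu and Zhang~\cite{ALWZ}.

We invoke none of these results. A union bound over a single $t$-cover shows
that a nontrivial family has fewer than
$\bigl((t+1)(s-t+1)\bigr)^h\,r_{t+h}$ members for some $h\ge1$. On the other
hand, for $s\ge4$ and all $1\le j\le s$,
\[
 \frac{r_{j-1}}{r_j}\ge\Bigl(\frac nb\Bigr)^2\ge(t+1)(s-t+1).
\]
Hence a nontrivial family has fewer than $r_t$ members.

Bounds by $t$-covers are a standard tool. Our contribution is the estimate
$(n/b)^2$ and the observation that it makes one cover sufficient for every
$t$. The constant matters when $b=3$: the product $(t+1)(s-t+1)$ reaches
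about $n^2/16$, and \cite[Lemma~2.4]{PS} bounds the ratio from below only by
$n^2/729$. For Theorem~\ref{thm:hm} we do use the idea of peeling, in the
form of a short induction.

Section~\ref{sec:forests} deals with star sizes and
Section~\ref{sec:methods} with covers. The theorems are deduced in
Sections~\ref{sec:ekr} and~\ref{sec:hm}, and Section~\ref{sec:remarks}
comments on the scope of the argument.

\subsection*{Statement on AI use}
This note, including its proofs, was produced by an AI language model.

\section{Forests and their stars}\label{sec:forests}

From here on, $d=b-1\ge2$. Since $n/b=s-(s-1)/b$, we have
\begin{equation}\label{eq:nb}
 \frac{2s+1}{3}\le\frac nb\le s.
\end{equation}
Adding a new edge to a forest gives a forest exactly when the edge meets $b$
different components, and these then merge into one. So a forest on $[n]$
with $s-u$ edges has $1+du$ components, and a component with $e$ edges has
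$1+de$ vertices. Any set of $1+de$ vertices carries a hypertree, for example
a \emph{path}, whose edges can be ordered so that only consecutive ones
meet. For $e=0$ the path is a single vertex.

\subsection{Enumeration}
Put $c_u=(du)!/\bigl(u!\,(d!)^u\bigr)$ for $u\ge0$. Then
\begin{equation}\label{eq:c}
 \frac{c_{u+1}}{c_u}=\frac1{u+1}\binom{d(u+1)}{d}
 =\prod_{i=1}^{d-1}\frac{du+i}{i}\ge1+du.
\end{equation}
The next formula is \cite[Lemma~2.2]{PS}; for graphs it is due to Moon
(see~\cite{Moon}). We prove it by adding one edge at a time, in the manner
of Pitman's double counting proof of Cayley's formula~\cite{Pitman}.

\begin{lemma}\label{lem:enumeration}
If a forest $F$ on $[n]$ has $s-u$ edges and components of sizes
$f_1,\ldots,f_m$, then
\[
 |\T[F]|=c_u\,n^{u-1}f_1\cdots f_m.
\]
\end{lemma}

\begin{proof}
We use induction on $u$. For $u=0$ both sides equal $1$. For $u\ge1$, count
the pairs $(T,E)$ with $T\in\T[F]$ and $E\in T\setminus F$. The components
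met by $E$ are indexed by a $b$-set $I\subseteq[m]$. Given $I$, there are
$\prod_{i\in I}f_i$ choices of $E$, and each merges these components into
one of size $\sum_{i\in I}f_i$. The induction hypothesis for $F\cup\{E\}$
therefore gives
\[
 u\,|\T[F]|
 =c_{u-1}n^{u-2}f_1\cdots f_m\sum_{I}\sum_{i\in I}f_i
 =c_{u-1}n^{u-2}f_1\cdots f_m\binom{m-1}{d}n.
\]
As $m-1=du$, we have $c_{u-1}\binom{m-1}{d}=uc_u$ by \eqref{eq:c}.
\end{proof}

The largest stars are now found by the exchange argument
of~\cite[Lemma~2.3]{PS}, which we include for completeness.

\begin{lemma}\label{lem:maximum}
A forest $F$ on $[n]$ with $j$ edges satisfies $|\T[F]|=r_j$ if and only if
it is balanced. For $bj\le n$ this means that $F$ is a matching, and
\begin{equation}\label{eq:matching}
 r_j=c_{s-j}\,b^j n^{s-j-1}.
\end{equation}
\end{lemma}

\begin{proof}
If two components have sizes $f$ and $g$ with $f>g+d$, replace them by paths
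on $f-d$ and $g+d$ vertices. The number of edges is unchanged and
$(f-d)(g+d)>fg$, so the star grows by Lemma~\ref{lem:enumeration}. Thus
every maximizer is balanced. In a balanced forest, each of the $m=n-dj$
components has $\lfloor j/m\rfloor$ or $\lceil j/m\rceil$ edges. This
determines the multiset of component sizes, so every balanced forest is a
maximizer. If $bj\le n$, then $j\le m$, and the condition says that each
component has at most one edge.
\end{proof}

\subsection{Quadratic decay of the maximum star sizes}

\begin{lemma}\label{lem:decay}
For $1\le j\le s$ we have $r_{j-1}\ge(n/b)^2\,r_j$.
\end{lemma}

\begin{proof}
Take a forest $F$ with $j=s-u$ edges and $|\T[F]|=r_j$. Its largest
component has $e+1$ edges for some $e\ge0$, and its size $f=b+de$ is at
least the average $n/(1+du)$. Replace this component by $b-2$ isolated
vertices and two paths on
\[
 g=1+d\lfloor e/2\rfloor\qquad\text{and}\qquad g'=1+d\lceil e/2\rceil
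\]
vertices. The result is a forest $F'$ on $[n]$ with $j-1$ edges.

If $e\ne1$, then $\lfloor e/2\rfloor\ge e/3\ge e/b$, so $g'\ge g\ge f/b$.
If $e=1$, then $gg'=b>(2-1/b)^2=(f/b)^2$, as $b\ge3$. In both cases
$gg'\ge(f/b)^2$. By Lemma~\ref{lem:enumeration} and \eqref{eq:c},
\[
 \frac{r_{j-1}}{r_j}\ge\frac{|\T[F']|}{|\T[F]|}
 =\frac{c_{u+1}}{c_u}\cdot n\cdot\frac{gg'}{f}
 \ge(1+du)\,\frac{nf}{b^2}\ge\frac{n^2}{b^2}.\qedhere
\]
\end{proof}

\section{Covers of intersecting families}\label{sec:methods}

A set is a \emph{$t$-cover} of a family if it shares at least $t$ elements
with every member. The lemma below is a form of the usual $t$-cover bound,
which goes back in essence to Erd\H{o}s and Lov\'asz~\cite{EL}; see
\cite[Section~5]{ZFWZ} for a recent account. Selecting the cover by
maximizing a weight is borrowed from work on spread
families~\cite{ALWZ,KZ,Kupavskii}.

\begin{lemma}\label{lem:cover}
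Let $\St$ be a nonempty $t$-intersecting family of subsets of a finite set,
each of size at most $q$, and put $K=q-t+1$.
\begin{enumerate}
\item[(i)] If $X$ is not a $t$-cover of $\St$, then some set $W$ with
$|W|\le K$ and $W\cap X=\varnothing$ meets every member of $\St$.
\item[(ii)] For every nonempty $\G\subseteq\St$ there is a $t$-cover $X$ of
$\St$ with $\G[X]\ne\varnothing$ and
\[
 |\G|\le\binom{|X|}{t}K^{|X|-t}\,|\G[X]|,
\]
where the inequality is strict if $|X|>t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $A\in\St$ with $|A\cap X|\le t-1$. Obtain $W$ from $A$ by deleting
$t-1$ elements, among them all of $A\cap X$. Every member of $\St$ has at
least $t$ elements in $A$ and so meets $W$.

(ii) Among the sets maximizing $w(X)=K^{|X|}\,|\G[X]|$, choose $X$ of largest
size. Then $\G[X]\ne\varnothing$, because $w(X)\ge w(\varnothing)>0$.
If $X$ were not a $t$-cover of $\St$, then by~(i) some $x\notin X$ would lie
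in at least $|\G[X]|/K$ members of $\G[X]$. This would give
$w(X\cup\{x\})\ge w(X)$, contrary to the choice of $X$.

So $X$ is a $t$-cover, and each member of $\G$ contains a $t$-subset $Y$ of
$X$. As $w(Y)\le w(X)$,
\[
 |\G|\le\sum_{Y\in\binom Xt}|\G[Y]|\le\binom{|X|}{t}K^{|X|-t}\,|\G[X]|.
\]
If $|X|>t$, the sum counts the members of $\G[X]$ more than once, and the
first inequality is strict.
\end{proof}

\section{Proof of Theorem~\ref{thm:ekr}}\label{sec:ekr}

A trivial family lies in the star at a forest with $t$ edges. For such
families, Lemma~\ref{lem:maximum} gives the bound and the cases of equality,
and \eqref{eq:matching} is the stated formula for $r_t$. It remains to show
that $|\F|<r_t$ when $\F$ is nontrivial.

Apply Lemma~\ref{lem:cover}(ii) with $\G=\St=\F$ and $q=s$, and write
$|X|=t+h$. A $t$-cover of size $t$ would lie in every member of $\F$, so
$h\ge1$. Also $t+h\le s$, since $\F[X]\ne\varnothing$. From
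$\binom{t+h}{t}=\prod_{i=1}^h\frac{t+i}{i}\le(t+1)^h$ and
$|\F[X]|\le r_{t+h}$ we get
\begin{equation}\label{eq:main}
 |\F|<\bigl((t+1)(s-t+1)\bigr)^h\,r_{t+h}.
\end{equation}
For $s\ge4$, the AM--GM inequality and \eqref{eq:nb} give
\[
 (t+1)(s-t+1)\le\Bigl(\frac{s+2}{2}\Bigr)^2
 \le\Bigl(\frac{2s+1}{3}\Bigr)^2\le\Bigl(\frac nb\Bigr)^2.
\]
Hence $|\F|<(n/b)^{2h}\,r_{t+h}\le r_t$ by Lemma~\ref{lem:decay}.
Since $n>b^2$ implies $s\ge4$, this already proves
\cite[Theorem~1.1]{PS}.

As $1\le t<s$, only $s=3$ and $s=2$ are left. If $s=3$, then
$(t+1)(s-t+1)=6$. Here $r_3=1$, and \eqref{eq:matching} and \eqref{eq:c}
give $r_2=b^2$ and $r_1=c_2bn\ge b^2n$. Both $r_2/r_3$ and $r_1/r_2$ exceed
$6$, so \eqref{eq:main} again yields $|\F|<r_t$. If $s=2$, then $\F$ is a
nontrivial intersecting family of $2$-element sets, so it consists of the
three pairs from some set $\{E_1,E_2,E_3\}$. Any two of the edges $E_i$ form
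a hypertree and thus share exactly one vertex. Together they cover at least
$3b-3>2b-1=n$ vertices, which is impossible.
\qed

\section{Proof of Theorem~\ref{thm:hm}}\label{sec:hm}

\noindent\emph{The upper bound.}
The following induction condenses the peeling procedure
of~\cite{KZ,Kupavskii}. We compare each peeled layer with $r_{t+1}$ instead
of $r_t$, and this makes spread approximation unnecessary.

By hypothesis and \eqref{eq:nb}, we have $s\ge n/b\ge3(t+2)\ge9$. Put
\[
 a_j=\binom jt(j-t+1)^{j-t}\,r_j\qquad(t<j\le s),
\]
and write $\T[\St]=\bigcup_{S\in\St}\T[S]$. We claim that, for $t<q\le s$,
every nontrivial $t$-intersecting family $\St$ of sets of at most $q$ edges
satisfies
\begin{equation}\label{eq:peeling}
 |\T[\St]|\le(s-t+1)\,r_{t+1}+\sum_{j=t+2}^{q}a_j.
\end{equation}

We use induction on $q$. As long as some member of $\St$ has a proper subset
that is a $t$-cover of $\St$, replace the member by that subset. The family
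stays $t$-intersecting and nontrivial, and $\T[\St]$ does not shrink. We may
thus assume that no member has such a subset. Let $\G$ consist of the members
of size $q$. If $\G\ne\varnothing$, the cover $X$ from
Lemma~\ref{lem:cover}(ii) lies in a member of $\G$ and so equals it. Then
$|X|=q$ and $|\G[X]|=1$. Whether or not $\G$ is empty, it follows that
\[
 |\T[\G]|\le|\G|\,r_q\le a_q.
\]

If $q=t+1$, then $\St=\G$, because a member of size $t$ would make $\St$
trivial. The claim follows from
$a_{t+1}=2(t+1)r_{t+1}\le(s-t+1)r_{t+1}$.
Now let $q\ge t+2$ and $\St'=\St\setminus\G$. If $\St'$ is nontrivial, apply
the induction hypothesis to it and add $a_q$. Otherwise some $t$-set $Y$ lies
in every member of $\St'$. As $\St$ is nontrivial, $Y$ is not a $t$-cover of
$\St$. By Lemma~\ref{lem:cover}(i), every member of $\St'$ then contains one
of at most $s-t+1$ sets $Y\cup\{E\}$ of size $t+1$. So
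$|\T[\St']|\le(s-t+1)r_{t+1}$, and \eqref{eq:peeling} is proved.

Next we bound the sum. For $j=t+h$ with $2\le h\le s-t$,
Lemma~\ref{lem:decay} and the inequality $s\le3n/(2b)$ from \eqref{eq:nb}
give
\begin{equation}\label{eq:half}
 \frac{a_j}{a_{j-1}}=j\Bigl(1+\frac1h\Bigr)^h\frac{r_j}{r_{j-1}}
 \le3s\Bigl(\frac bn\Bigr)^2\le\frac{9b}{2n}\le\frac12.
\end{equation}
Therefore
\[
 \sum_{j=t+2}^{s}a_j\le2a_{t+2}=9(t+1)(t+2)\,r_{t+2}
 \le\Bigl(\frac nb\Bigr)^2r_{t+2}\le r_{t+1}.
\]
Taking $\St=\F$ and $q=s$ in \eqref{eq:peeling}, we obtain
$|\F|\le(s-t+2)r_{t+1}$.

\smallskip
\noindent\emph{Asymptotics and sharpness.}
Fix $b,t$ and let $n\to\infty$. For fixed $j$, \eqref{eq:matching} and
\eqref{eq:c} give
\[
 \frac{r_j}{r_{j+1}}=\frac nb\cdot\frac{c_{s-j}}{c_{s-j-1}}=\Theta(n^{b-1}).
\]
Hence $(s+1)r_{t+1}=O(n^{2-b})\,r_t$ and $s\,r_{t+2}=o(r_{t+1})$.

For the lower bound we use the family constructed in~\cite[Section~5]{PS}.
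Let $P\in\T$ be a path. Form a matching $X$ from $t-1$ disjoint edges of $P$
and one further $b$-set that is not an edge of $P$. This is possible because
$\binom{n-b(t-1)}{b}>s$ for large $n$. Let $J$ be the set of edges of $P$
that meet no edge of $X$. Every vertex lies in at most two edges of $P$, so
$s-2bt\le|J|\le s$. Put
\[
 \mathcal H=\{P\}\cup\bigcup_{E\in J}\T[X\cup\{E\}].
\]
Each member other than $P$ contains $X$ and at least $t$ edges of $P$, so
$\mathcal H$ is $t$-intersecting. Each $X\cup\{E\}$ is a matching, so
Lemma~\ref{lem:maximum} and inclusion--exclusion give
\[
 1+s\,r_{t+1}\ge|\mathcal H|\ge|J|\,r_{t+1}-\binom{|J|}{2}r_{t+2}
 =(1-o(1))\,s\,r_{t+1}.
\]
Suppose that a $t$-set $Y$ lies in all members of $\mathcal H$. Then
$Y\subseteq P$, so $Y\ne X$. All members other than $P$ contain the set
$X\cup Y$ of at least $t+1$ edges, whence $|\mathcal H|\le1+r_{t+1}$. This is
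false for large $n$, and so $\mathcal H$ is nontrivial.
\qed

\section{Concluding remarks}\label{sec:remarks}

Apart from a constant factor, the bound in Theorem~\ref{thm:hm} holds for all
$1\le t<s$ as soon as $n\ge9b$. Indeed, $a_{t+1}\le2s\,r_{t+1}$, so the proof
of \eqref{eq:peeling} works for every $t$ if $s-t+1$ is replaced by $2s$.
By \eqref{eq:half}, the sum in \eqref{eq:peeling} is at most $a_{t+1}$.
Thus every nontrivial $t$-intersecting family has at most $4s\,r_{t+1}$
members.

For $b=3$, Lemma~\ref{lem:decay} holds with equality when $n=3j$, as one sees
from \eqref{eq:matching}. For $b\ge4$ and large $n$ it is weaker than the
estimate of order $n^{b-1}$ in~\cite[Lemma~2.4]{PS}, but quadratic decay is
all that our upper bounds require. For graphs the ratio of consecutive
matching stars is only $n/2$, which is less than $(t+1)(s-t+1)$, so the
argument does not extend to $b=2$.

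\end{document}
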